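\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\op}{\mathcal}
\newcommand{\ESC}{\mathsf{ESC}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\bDer}{\overline{\mathrm{Der}}}

\begin{document}
\title{(Non-)formality of the extended Swiss Cheese operads over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over every commutative ring, up to which arity the chains of the extended Swiss Cheese operad $\ESC_{m,n}$ are formal. We also show that in positive characteristic the individual spaces of operations are not formal once there are enough disks. In particular, for every $n\geq 2$ and every prime $p$, the ordered configuration space of sufficiently many points in $\R^n$ is not formal over $\F_p$.
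\end{abstract}

\maketitle

\section{Introduction}

Let $n>m\geq 1$. The extended Swiss Cheese operad $\ESC_{m,n}$ is a two-colored version of the little disks operad $\lD_n$. In output color one it agrees with $\lD_n$. In output color two, the space $\ESC_{m,n}(k,l)$ parametrizes $k+l$ disjoint disks in the unit $n$-disk. The $k$ disks of color one are unconstrained, and the $l$ disks of color two are centered on $\R^m\subset\R^n$. Willwacher \cite{W} proved that $\ESC_{m,n}$ is rationally formal if $n-m\geq 2$, and that its real chains are not formal if $n-m=1$.

In this paper we extend this dichotomy to all coefficient rings, and find the exact arity in which formality breaks down. Our first main result is the following.

\begin{thm}\label{thm:main}
Let $R\neq 0$ be a commutative ring, and let $n>m\geq 1$ and $r\geq 1$. The operad of chains $C(\ESC_{m,n};R)$ is formal in arities $\leq r$ if and only if both of the following conditions hold:
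\begin{enumerate}
\item $r!$ is invertible in $R$;
\item $n-m\geq 2$ or $r\leq 2$.
\end{enumerate}
\end{thm}

Here the arity is the total number of inputs. In particular, in codimension one formality fails over every ring, and it does so already in arity three.

The necessity of condition (1) comes from the actions of the symmetric groups. The formality statement of \cite{W} also takes the cup product into account. One could hope that this multiplicative statement survives in positive characteristic if the symmetric groups are ignored and cochains are regarded only as associative algebras. Our second main result is that it never does, even if the operadic compositions are ignored as well.

\begin{thm}\label{thm:spaces}
Let $\K$ be a field of characteristic $p>0$, let $n\geq 2$, and suppose that
\[
k\geq (4n-6)(p-1)+8.
\]
Then the cochains $C^*(\Conf_k(\R^n);\K)$ of the ordered configuration space are not formal as a dg associative algebra. The same holds for $C^*(\ESC_{m,n}(k,l);\K)$, for all $1\leq m<n$ and $l\geq 0$.
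\end{thm}

For example, $\Conf_k(\R^n)$ is not formal over $\F_2$, and hence not over $\Z$, if $k\geq 4n+2$. For $n\geq 3$ the bound is optimal up to an absolute constant factor, since $\Conf_k(\R^n)$ is formal over $\K$ for $k\leq (n-2)(p-1)+2$, see Remark \ref{rem:sharp}.

We prove the formality part of Theorem \ref{thm:main} by constructing two weight gradings $p$-adically and descending them to $\Z[1/r!]$. In codimension one we compute an explicit Massey product, whose value is $\pm\frac14$. Theorem \ref{thm:spaces} rests on a rigidity property of the projection $\Conf_{k+p}(\R^n)\to\Conf_k(\R^n)$ for large $k$. Formality of the base would force the cochains of the total space to split $\Z/p$-equivariantly in a range of degrees. This is impossible because the action on the last $p$ points is free.

\subsection*{Remark about earlier work}
The theorem of \cite{W} is deduced from the (non-)formality of the maps $\lD_m\to\lD_n$ in characteristic zero \cite{FW,TW}. It is remarked there that the obstruction for the map $\lD_{n-1}\to\lD_n$ lies in arity four, and a direct computation for $\ESC_{n-1,n}$ is left aside. Operadic Massey products were used for the ordinary Swiss Cheese operads by Livernet \cite{Li} and by Idrissi and Vieira \cite{IV}.

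Over $\F_p$, the operad $\lD_n$ is formal in arities $<p$ and not in arities $\leq p$. This is due to Cirici and Horel \cite{CH} for $n=2$, and to Boavida de Brito and Horel \cite{BH} for all $n\geq 2$. Thus the necessity of condition (1) is known. It is also shown in \cite{BH} that for $n-m\geq2$ the map $\lD_m\to\lD_n$ is formal over $\F_p$ up to homological degree $\gcd(m-1,n-m)(p-2)$. For $m\geq 2$ and odd $p$ this range does not contain all the homology of arity $<p$. We use the Grothendieck-Teichm\"uller action constructed in \cite{BH}. The passage from weights to formality goes back to Sullivan, cf. \cite{Pe,CH}. The use of derivations to descend or transmit formality belongs to the theory of Kaledin and Euler classes, cf. \cite{E}.

Salvatore \cite{S1} showed that $\Conf_k(\R^2)$ is not formal over $\F_2$ for $k\geq 4$, and that $\Conf_k(\R^n)$ is formal over any ring for $k\leq n$. He left the general case open. To our knowledge Theorem \ref{thm:spaces} is new for all $(n,p)\neq(2,2)$.

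\section{Notation and preliminaries}

\subsection{Basic notions}
We write $C(-;R)$ and $C^*(-;R)$ for normalized singular chains and cochains. Operads are symmetric unless we say otherwise, and have no nullary operations unless we call them unital. For bar and cobar constructions, homotopy transfer and Koszul duality we refer to \cite{LV}.

A dg algebra or dg operad is \emph{formal} if a zigzag of quasi-isomorphisms connects it to its homology. The zigzag can then be chosen to induce the identity on homology. A dg operad is \emph{formal in arities $\leq r$} if it is formal after discarding all operations with more than $r$ inputs. A homotopy retract $B$ of a formal object $E$ is formal, as one sees from the composite $H(B)\to H(E)\simeq E\to B$.

\subsection{The extended Swiss Cheese operads}\label{sec:ESC}
To a map $f:\op P\to\op Q$ of unital operads, \cite[section 3]{W} associates the homotopy pullback of two-colored operads
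\[
\ESC_f=\op P_{triv}\times^h_{\op Q_{triv}}\op Q_{paint},
\qquad
\ESC_f(k,l)=\op P(l)\times^h_{\op Q(l)}\op Q(k+l).
\]
Its three terms are obtained from $\op P$ and $\op Q$ by coloring inputs and inserting the nullary operation. For the inclusion $\lD_m\to\lD_n$ this gives $\ESC_{m,n}$.

As in loc.\ cit., we may replace $\ESC_{m,n}$ by the weakly equivalent operad $\FM_{m,n}$ built from the Fulton-MacPherson operads, with
\[
\FM_{m,n}(k,l)=\FM_m(l)\times_{\FM_n(l)}\FM_n(k+l)\subset\FM_n(k+l).
\]
We write $\theta_{ab}:\FM_n(k)\to S^{n-1}$ for the direction from the point $a$ to the point $b$. Apart from the identities, $\FM_{m,n}$ has a single unary operation $\iota\in\FM_{m,n}(1,0)$. Composition with $\iota$ is the inclusion $\FM_{m,n}(k,l+1)\subset\FM_{m,n}(k+1,l)$.

\subsection{The cohomology of configuration spaces}\label{sec:arnold}
For a finite set $S$ put $A(S)=H^*(\Conf_S(\R^n))$. This graded commutative algebra has generators $\omega_{ab}=(-1)^n\omega_{ba}$ of degree $n-1$, for $a\neq b$ in $S$, and relations
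\[
\omega_{ab}^2=0,\qquad \omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0.
\]
For $S\subset S'$ the algebra $A(S')$ is a free $A(S)$-module on a set of monomials.

Over any field $A(S)$ is Koszul. Its Koszul dual $U(S)$ is the associative algebra with generators $t_{ab}=(-1)^nt_{ba}$ of cohomological degree $2-n$ and relations
\begin{equation}\label{equ:DK}
[t_{ab},t_{cd}]=0,\qquad [t_{ab},t_{ac}+t_{bc}]=0
\end{equation}
for distinct $a,b,c,d$. All commutators are graded. Let $*\in S$ and put $x_a=t_{*a}$. Then multiplication is an isomorphism of vector spaces
\begin{equation}\label{equ:normalform}
\K\langle x_a\mid a\in S-*\rangle\otimes U(S-*)\cong U(S).
\end{equation}
See \cite[section 2]{S1} and \cite{CG} for these facts.

The \emph{weight} of a monomial is its number of generators, and $A_i(S)$ and $U_j(S)$ denote the weight components. The inclusion $A(S)\to A(S')$ is Koszul dual to the projection $U(S')\to U(S)$ which kills the generators with an index outside $S$. The element
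\[
\tau=\sum_{\{a,b\}\subset S}\omega_{ab}t_{ab}\in A(S)\otimes U(S)
\]
has degree one and satisfies $\tau^2=0$.

\subsection{A bigrading}\label{sec:bigrading}
The fiber of $\FM_{m,n}(k,l)\to\FM_m(l)$ is a configuration space of $k$ points in a punctured $\R^n$. A monomial basis of $A(k+l)$ over $A(l)$ restricts to a basis of its cohomology. By the Leray-Hirsch theorem, the computation of \cite[section 4.1]{W} therefore holds with any coefficients:
\[
H^*(\FM_{m,n}(k,l))=A(k+l)\otimes_{A(l)}H^*(\FM_m(l)).
\]
The generators of $A(l)$ act by zero on the second factor.

We give the classes $\omega_{ab}$ bidegree $(1,0)$. For $m\geq2$ we give the generators of $H^*(\FM_m(l))$ bidegree $(0,1)$, and for $m=1$ we put all of $H^*(\FM_1(l))$ in bidegree $(0,0)$. Dually, this makes $H(\FM_{m,n})$ a bigraded operad. A nonzero element of bidegree $(\alpha,\beta)$ satisfies
\begin{equation}\label{equ:pure}
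\text{degree}=\alpha(n-1)+\beta(m-1),\qquad \alpha+\beta\leq\text{arity}-1.
\end{equation}

\section{Formality in low arities}

\subsection{A criterion}
Throughout this section we discard all operations of arity $>r$, and we put $R_0=\Z[1/r!]$.

\begin{prop}\label{prop:criterion}
Suppose that for every prime $p>r$, and for each of the two gradings $w=\alpha$ and $w=\alpha+\beta$, we are given
\begin{itemize}
\item a unit $u\in\Z_p^\times$ such that $1,u,\dots,u^{r-1}$ are distinct modulo $p$, and
\item an automorphism of $C(\FM_{m,n};\Z_p)$ in the homotopy category of dg operads which acts on homology by $u^w$.
\end{itemize}
Then $C(\FM_{m,n};R)$ is formal in arities $\leq r$ for every $R_0$-algebra $R$.
\end{prop}

\begin{proof}
Let $\op C=C(\FM_{m,n};R_0)$. This is an augmented operad. Let $\bar H$ be the augmentation ideal of its homology. Both $\op C$ and $\bar H$ are free over $R_0$, and hence projective over the group rings of the symmetric groups that occur. So $\op C$ contracts equivariantly onto its homology, and homotopy transfer works as it does over $\Q$. We obtain a differential $Q$ without linear part on the cofree conilpotent cooperad $\op T$ on $\bar H[1]$, and $\infty$-quasi-isomorphisms in both directions between $\op T$ and the bar construction of $\op C$. In particular, the cobar construction $\Omega\op T$ is a cofibrant replacement of $\op C$.

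The cooperad $\op T$ is spanned by trees with vertices decorated by $\bar H$. Since $\iota$ changes the color, $\op T$ is free of finite rank. By \eqref{equ:pure}, the total bidegree of a decorated tree with $k$ leaves satisfies $\alpha+\beta\leq k-1$. An endomorphism or coderivation of $\op T$ is triangular with respect to the number of vertices, and its diagonal is determined by its linear part.

\emph{Step 1: coderivations over $\Z_p$.}
Fix $p$ and $w$. Represent the given automorphism by a map $\Omega\op T\otimes\Z_p\to\op C\otimes\Z_p$, take its adjoint, and compose with the transfer map. This gives an automorphism $\varphi$ of the dg cooperad $\op T\otimes\Z_p$ with linear part $u^w$. In arity $k$ it is annihilated by a power of $\prod_{i<k}(\varphi-u^i)$. The differences of the $u^i$ are units, so $\op T\otimes\Z_p$ is the direct sum of the generalized eigenspaces $\op T_i$ of $u^i$, for $0\leq i<r$.

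Suppose a partial cocomposition has a nonzero component $\op T_i\to\op T_{i'}\otimes\op T_{i''}$. Then $u^i\equiv u^{i'+i''}$ modulo $p$. The arity bound gives $i'+i''<r$, and hence $i=i'+i''$. So the operator which is multiplication by $i$ on $\op T_i$ is a coderivation. It commutes with $Q$ and has linear part $w$.

\emph{Step 2: descent.}
A degree zero coderivation $D$ of $\op T$ with linear part $w$ and $[Q,D]=0$ is a solution of a finite system of inhomogeneous linear equations over $R_0$. By Step 1 this system has a solution over the completion of $R_0$ at each maximal ideal. Hence it has one over $R_0$. Let $D_1$ and $D_2$ be solutions for $w=\alpha$ and $w=\alpha+\beta$.

\emph{Step 3: purity.}
The eigenvalues of $D_1$ lie in $\{0,\dots,r-1\}$, and their differences are units in $R_0$. Its generalized eigenspaces therefore define a grading of the dg cooperad $\op T$. Replace $D_2$ by its component of degree zero for this grading. This is still a coderivation commuting with $Q$, with the same linear part. Its generalized eigenspaces refine the grading to a bigrading of $\op T$ which extends that of $\bar H$.

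Thus $\Omega\op T$ is a bigraded dg operad. By \eqref{equ:pure}, its part of bidegree $(\alpha,\beta)$ has homology only in degree $e=\alpha(n-1)+\beta(m-1)$. In each bidegree, keep the cycles of degree $e$ and all elements of degree $>e$. This is a suboperad which maps quasi-isomorphically both to $\Omega\op T$ and to its homology. All complexes involved are bounded below and free over $R_0$, so the zigzag may be tensored with $R$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:main}}
We assume conditions (1) and (2), and verify the hypothesis of Proposition \ref{prop:criterion}.

If $r\leq 2$ we take $u=-1$. The reflection in the last coordinate of $\R^n$ acts on $\FM_{m,n}$ and induces $(-1)^\alpha$ on homology. For $m\geq 2$ the reflection in the first coordinate induces $(-1)^{\alpha+\beta}$. For $m=1$ the two gradings agree.

If $n-m\geq 2$ we take for $u$ a primitive root modulo $p$, and use the following result. We write $(-)^\wedge$ for pro-$p$ completion.

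\begin{thm}[Boavida de Brito-Horel \cite{BH}]\label{thm:BH}
Let $n-m\geq 2$ and $u\in\Z_p^\times$. The morphism $f^\wedge:\lD_m^\wedge\to\lD_n^\wedge$ of unital $\infty$-operads in pro-$p$ spaces has an automorphism which is the identity on $\lD_m^\wedge$ and has degree $u$ on the sphere $\lD_n(2)^\wedge$. If $m\geq 2$, it also has an automorphism of degree $u$ on both $\lD_m(2)^\wedge$ and $\lD_n(2)^\wedge$.
\end{thm}

This is the construction underlying Theorems B and E of \cite{BH}. There $f^\wedge$ is identified with the inclusion of the first factor into a functorial product $\lD_m^\wedge\boxtimes\lD_{n-m}^\wedge$, which in arity two is the join of spheres. One lets an element of the Grothendieck-Teichm\"uller group with cyclotomic character $u$ act on the second factor, or on the first.

The construction of section \ref{sec:ESC} makes sense, functorially, in any $\infty$-category with finite limits. So both automorphisms act on the operad $\ESC_{f^\wedge}$ in pro-$p$ spaces. The natural map $\ESC_{m,n}^\wedge\to\ESC_{f^\wedge}$ is an equivalence, since on both sides the $\F_p$-cochains in arity $(k,l)$ are
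\[
C^*(\lD_n(k+l))\otimes^L_{C^*(\lD_n(l))}C^*(\lD_m(l)).
\]
Indeed, the Eilenberg-Moore theorem applies to the source because $\lD_n(l)$ is simply connected for $n\geq 3$. It applies to pullbacks of $p$-finite spaces by \cite{Dw}, since a finite $p$-group acts nilpotently on every $\F_p$-vector space. By passing to the colimit it applies to the target.

For a pro-$p$ space $X$ with finite-dimensional $\F_p$-cohomology, consider the derived $\Z_p$-dual of $\operatorname{holim}_\nu C^*(X;\Z/p^\nu)$. This is a symmetric monoidal functor of $X$, and on the completion of a finite complex it gives $C(-;\Z_p)$. Applying it and rectifying \cite{Hi}, we get automorphisms of $C(\FM_{m,n};\Z_p)$ in the homotopy category of dg operads. The generators of the cohomology in section \ref{sec:bigrading} are pulled back from $\lD_n(2)$ and $\lD_m(2)$ along forgetful maps. Hence these automorphisms act on homology by $u^\alpha$ and $u^{\alpha+\beta}$, as required.
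\hfill\qed

\section{Obstructions to the formality of the chains}

\subsection{The obstruction in arity $p$}\label{sec:arityp}
We recall the argument of \cite[Remark 6.9]{CH}. Suppose that a prime $p\leq r$ is not invertible in $R$, and let $G=\Z/p$. If $C(\ESC_{m,n};R)$ were formal in arities $\leq r$, then $R$ would be a retract of $C(\Conf_p(\R^n);R)$ in the derived category of $R[G]$. The action is free, so $H_*(G;R)$ would be a retract of the homology of the manifold $\Conf_p(\R^n)/G$. But $H_i(G;R)=R/pR\neq0$ for all odd $i$. Hence condition (1) is necessary.

\subsection{The proof of Theorem \ref{thm:main}}
By section \ref{sec:arityp}, it only remains to show the following.

\begin{prop}\label{prop:massey}
Let $n=m+1$, and let $6$ be invertible in $R\neq 0$. Then $C(\FM_{m,n};R)$ is not formal in arities $\leq 3$.
\end{prop}

\begin{proof}
The reduced fundamental class of $\FM_{m,n}(0,2)=S^{m-1}$ is a Lie bracket of degree $m-1$ in the homology operad. For $m=1$ it is the commutator. To simplify signs we write formulas after an operadic shift of both colors, so that this bracket $[-,-]$ is antisymmetric of degree zero. We use variables $x,y$ of color one and $u,v,w$ of color two, and we abbreviate $\bar x=\iota(x)$. The relation $[\bar x,u]=0$ holds in homology, because the equator bounds in $\FM_{m,n}(1,1)=S^m$.

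Let $\op Q$ be the quasi-free operad with the following generators. In degree zero we take $\iota$ and an antisymmetric bracket. We add a totally antisymmetric generator $\ell$, and generators $h,g,q,e$ without symmetries, with
\begin{align*}
d\ell(u,v,w)&=[u,[v,w]]-[[u,v],w]-[v,[u,w]],\\
dh(x,u)&=[\bar x,u],\\
dg(x,y)&=h(x,\bar y)+h(y,\bar x),\\
dq(x,v,w)&=\ell(\bar x,v,w)-h(x,[v,w])+[h(x,v),w]+[v,h(x,w)],\\
de(x,y,w)&=z:=q(x,\bar y,w)+q(y,\bar x,w)-[g(x,y),w]-h(x,h(y,w))-h(y,h(x,w)).
\end{align*}
The identities $d^2g=0$ and $d^2q=0$ are immediate. The identity $dz=0$ follows from the antisymmetry of $\ell$ and the formula
\[
d\bigl(h(x,h(y,w))\bigr)=[\bar x,h(y,w)]-h(x,[\bar y,w]).
\]

The generators span projective representations, so $\op Q$ is cofibrant. It maps to the homology operad by sending $\ell,h,g,q,e$ to zero. Suppose that the chains are formal in arities $\leq3$. Then this map lifts, and we obtain singular chains which satisfy the equations above, with the bracket representing the fundamental class. We denote these chains by the same letters and return to the unshifted degrees.

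The $m$-chain $h$ in $S^m$ has its boundary in the equator. So it has local degrees $h_+,h_-\in R$ at the north pole $N$ and at the south pole. Since its boundary is a fundamental cycle, $h_+-h_-=\pm1$. The transposition acts by the antipodal map $\sigma$, which multiplies this boundary by $(-1)^m$. Hence the cycle $dg$ is, up to sign, $h-(-1)^m\sigma h$. Now $\sigma$ exchanges the poles and has degree $(-1)^{m+1}$ on $S^m$, so this cycle has degree $h_++h_-$. It is a boundary, and we conclude that
\[
h_+=-h_-=\pm\tfrac12.
\]

Next we push the $2m$-cycle $z$ forward along
\[
(\theta_{xy},\theta_{yw}):\FM_{m,n}(2,1)=\FM_n(3)\to S^m\times S^m,
\]
and compute its degree at the point $(N,N)$. Four of its five terms miss this point:
\begin{itemize}
\item On $q(x,\bar y,w)$ and on $[g(x,y),w]$ the direction $\theta_{yw}$ lies in the equator.
\item On $q(y,\bar x,w)$ the direction $\theta_{xw}$ lies in the equator, whereas $\theta_{xy}=\theta_{yw}=N$ implies $\theta_{xw}=N$.
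\item On $h(y,h(x,w))$ the points $x$ and $w$ are infinitesimally close, so that $\theta_{xy}=-\theta_{yw}$.
\end{itemize}
On the remaining term $h(x,h(y,w))$, the map $\theta_{xy}$ is the projection to the outer factor and $\theta_{yw}$ is the projection to the inner one. This term is therefore sent to $\pm h\times h$. So the degree of $z$ is $\pm h_+^2=\pm\frac14\neq0$, which contradicts $z=de$.
\end{proof}

\subsection{Forgetting the symmetric groups}
The proof above used the antisymmetry of the bracket. For $m\geq2$ some use of the symmetric groups is unavoidable, in contrast with Theorem \ref{thm:spaces}.

\begin{prop}
For $m\geq 2$ and $n=m+1$, the operad $C(\ESC_{m,n};\Q)$ is formal as a non-symmetric colored operad.
\end{prop}

\begin{proof}
Let $\op C_d$ be the unital little $d$-cubes operad, and let $\op C'_d$ be its variant in which cubes may overlap. Let $\op A\subset\op C_1$ be the non-symmetric suboperad of intervals in increasing order. The spaces of $\op C_d'$ and of $\op A$ are contractible. By taking products of cubes, all terms of the zigzag
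\[
\op C_m\xrightarrow{\sim}\op C_m\times\op C_1'\xleftarrow{\sim}\op C_m\times\op A\to\op C_m'\times\op A
\]
map compatibly to $\op C_n$. Let $\op X=\ESC_j$ be the non-symmetric operad associated to the map $j:\op C'_m\times\op A\to\op C_n$. The source of $j$ is contractible, so the zigzag gives a non-symmetric equivalence $\ESC_{m,n}\simeq(\op C_m)_{triv}\times\op X$.

Restricting to $\op C_1\subset\op C_m$ gives $\ESC_{1,n}\simeq(\op C_1)_{triv}\times\op X$ in the same way. Since $\op A\subset\op C_1$, this exhibits $\op X$ as a homotopy retract of $\ESC_{1,n}$, which is rationally formal by \cite{W} because $n\geq 3$. The unital operad $\op C_m$ is rationally formal by \cite{FW}. Hence so is the product.
\end{proof}

\begin{rem}
Our methods do not decide whether the chain operads, without cup products, can be formal as non-symmetric operads in positive characteristic. See \cite{S2,Mo,MS} for negative results on $\lD_2$, $\lD_1\to\lD_2$ and $\lD_1\to\lD_3$ at small primes.
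\end{rem}

\section{Non-formality of the spaces of operations}

From now on we work over a field $\K$ of characteristic $p>0$, with cohomological gradings. The main input is the following result, which we prove in section \ref{sec:vanishing}.

\begin{prop}\label{prop:vanishing}
Let $V$ be a finite set, let $*\in V$, and let $I$ be the kernel of $U(V)\to U(V-*)$. The complex $A(V)\otimes I$ with differential $[\tau,-]$ is exact at $A_i(V)\otimes I_j$ whenever $2(i+j)<|V|$.
\end{prop}

\subsection{Filtered complexes of derivations}
Let $B\to E$ be a map of dg algebras whose cohomologies are concentrated in degrees divisible by $n-1$. We say that $H^{w(n-1)}$ has weight $w$. Let
\[
\Der(B,E)=\prod_{j\geq1}\mathrm{Hom}(B^{\otimes j},E)[-j]
\]
be the Hochschild complex without its term of arity zero. Thus a derivation of degree zero which commutes with the differentials is a cocycle of degree one.

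Let $F_wB\subset B$ consist of the cocycles of degree $w(n-1)$ and all elements of smaller degree. This is a natural multiplicative filtration, and there is a natural quasi-isomorphism of weight graded dg algebras $\operatorname{gr}B\to H(B)$. Let $\Der^s(B,E)$ be the subcomplex of cochains which send each $F_{w_1}B\otimes\dots\otimes F_{w_j}B$ into $F_{w_1+\dots+w_j-s}E$. We put
\[
\bDer(B,E)=\Der^0(B,E)/\Der^p(B,E).
\]

\begin{lemma}\label{lem:gr}
A natural zigzag of quasi-isomorphisms connects $\Der^s(B,E)/\Der^{s+1}(B,E)$ to the part of $\Der(H(B),H(E))$ which lowers the weight by exactly $s$.
\end{lemma}

\begin{proof}
The filtrations split as filtrations of graded vector spaces. So the quotient is the part of $\Der(\operatorname{gr}B,\operatorname{gr}E)$ which lowers the weight by $s$. On these parts the maps
\[
\Der(\operatorname{gr}B,\operatorname{gr}E)\to\Der(\operatorname{gr}B,H(E))\leftarrow\Der(H(B),H(E))
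\]
are quasi-isomorphisms in each arity, and the filtration by arity is complete.
\end{proof}

In particular, $\bDer$ is invariant under quasi-isomorphisms in both variables. Taking $s=0$, we also see that a class in $H^1(\bDer(B,E))$ induces a derivation $H(B)\to H(E)$ of degree zero.

\subsection{Rigidity of the forgetful map}
Let $S$ and $T$ be disjoint sets with $|S|=k\geq(4n-6)(p-1)+8$ and $|T|=p$. We put $S'=S\sqcup T$ and specialize to the map
\[
B=C^*(\Conf_S(\R^n))\to E=C^*(\Conf_{S'}(\R^n)).
\]

\begin{lemma}\label{lem:rigid}
The homotopy fiber of the restriction map $\bDer(E,E)\to\bDer(B,E)$ has no cohomology in degrees $\leq2$. The same holds for each of the graded pieces $\Der^s/\Der^{s+1}$ with $0\leq s\leq p-1$.
\end{lemma}

\begin{proof}
It suffices to treat the graded pieces. By Lemma \ref{lem:gr} we may replace $B$ and $E$ by $A(S)$ and $A(S')$. These algebras are Koszul, so restricting Hochschild cochains to the Koszul dual coalgebras is a quasi-isomorphism. It identifies our map with the surjection
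\[
A(S')\otimes U_{\geq1}(S')\to A(S')\otimes U_{\geq1}(S),
\]
where both sides have differential $[\tau,-]$. The piece of index $s$ consists of the terms $A_i\otimes U_j$ with $j-i=s$. Such a term has degree $j-(n-1)s$. In degrees $\leq2$ we therefore have
\[
2(i+j)=4j-2s\leq(4n-6)s+8\leq k.
\]

Now forget the points of $T$ one at a time. This filters the kernel of our surjection. The quotients have the form $A(S')\otimes I$, with $I=\ker(U(V)\to U(V-*))$ and $S\subsetneq V\subset S'$. Since $A(S')$ is graded commutative and free over $A(V)$, each quotient is a direct sum of copies of $A(V)\otimes I$, with the weight $i$ shifted by nonnegative amounts. As $|V|>k$, Proposition \ref{prop:vanishing} shows exactness in the required range.
\end{proof}

\subsection{The proof of Theorem \ref{thm:spaces}}
Suppose that $B$ is formal. Multiplication by the weight is a derivation of $H(B)$, which we call the Euler derivation. Transporting it along a formality zigzag, we obtain a class in $H^1(\bDer(B,B))$ which induces the Euler derivation.

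The group $G=\Z/p$ permutes $T$ cyclically. It acts on $E$ and fixes the image of $B$. So our class gives a class in the hypercohomology $H^1(G;\bDer(B,E))$. By Lemma \ref{lem:rigid}, the homotopy fiber of the restriction map has vanishing $H^2(G;-)$. Hence the class lifts to some
\[
\eta\in H^1(G;\bDer(E,E)).
\]
The derivation of $A(S')$ induced by $\eta$ restricts to the Euler derivation on $A(S)$. By the case $s=0$ of Lemma \ref{lem:rigid} there is only one such derivation. So $\eta$ induces the Euler derivation of $A(S')$.

Let $Y=F_{p-1}E$. Since $F_{-1}E=0$, the arity one component of an element of $\Der^p(E,E)$ vanishes on $Y$. Taking arity one components is therefore a $G$-equivariant chain map
\[
\bDer(E,E)\to\mathrm{Hom}(Y,Y)[-1].
\]
It sends $\eta$ to an endomorphism $\varphi$ of $Y$ in the derived category of $\K[G]$. On $H^{w(n-1)}(Y)$, for $0\leq w\leq p-1$, this endomorphism is multiplication by $w$.

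Consider the truncation triangle
\[
\K=H^0(Y)\to Y\to Y'\xrightarrow{\gamma}\K[1].
\]
The map $\varphi$ induces zero on $\K$. It induces an automorphism $\varphi'$ of $Y'$, because $1,\dots,p-1$ are invertible. By naturality $\gamma\varphi'=0$, and so $\gamma=0$. Thus the unit $\K\to Y$ has a retraction in the derived category of $\K[G]$.

The unit factors equivariantly through $F_{p-1}C^*(\Conf_T(\R^n))$. This complex is quasi-isomorphic to $C^*(\Conf_T(\R^n))$, since $A(T)$ vanishes in weights $\geq p$. As $G$ acts freely on $\Conf_T(\R^n)$, it follows that $H^*(G;\K)$ injects into the cohomology of the manifold $\Conf_T(\R^n)/G$. This is impossible, because $H^*(G;\K)$ is nonzero in every degree. Hence $B$ is not formal.

Finally, $\Conf_k(\R^n)\simeq\lD_n(k)$ is a homotopy retract of $\ESC_{m,n}(k,l)$. One map inserts a configuration into a fixed element of $\ESC_{m,n}(1,l)$, and the other forgets the disks of color two. So the cochains of $\ESC_{m,n}(k,l)$ are not formal either.
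\hfill\qed

\begin{rem}\label{rem:sharp}
Let $n\geq3$ and $k\leq(n-2)(p-1)+2$. The weight argument of \cite{CH,BH} shows that $\Conf_k(\R^n)$ is formal over $\F_p$, and hence over $\K$. Indeed, take a minimal $A_\infty$-model on the reduced cohomology. Its bar construction is finite-dimensional in each degree. By \cite[Theorem E]{BH} it has an automorphism whose linear part is $u^w$ in weight $w$, with $u$ a generator of $\F_p^\times$. The generalized eigenspaces define a $\Z/(p-1)$-grading. After choosing a homogeneous projection onto the cogenerators, all operations $m_j$ preserve the weight modulo $p-1$. A nonzero $m_j$ with $j\geq3$ lowers the weight by $s=(j-2)/(n-1)$, so that $s\geq p-1$. Its values then have weight at least $j-s=(n-2)s+2\geq k$, and there is no cohomology of such weight.

We do not know the exact smallest value of $k$ for which formality fails.
\end{rem}

\section{A vanishing theorem}\label{sec:vanishing}

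In this section we prove Proposition \ref{prop:vanishing}. The idea is that the part of the differential which attaches a new point is split injective, compatibly for different new points.

\subsection{The decomposition by supports}
The \emph{support} of a monomial in the $\omega_{ab}$ and $t_{ab}$ is the set of indices occurring in it. The relations of $A(V)$ and $U(V)$ are homogeneous for the support. The ideal $I$ is spanned by the monomials whose support contains $*$. Hence
\[
A(V)\otimes I=\bigoplus_{*\in W\subset V}C_W,
\]
where $C_W$ is spanned by the monomials of support $W$. We write $W+b$ for $W\cup\{b\}$.

If $a,b\notin W$, then $\omega_{ab}t_{ab}$ commutes with $C_W$. So on $C_W$ the differential is $d_0+\sum_{b\notin W}d_b$, where $d_0$ preserves the support and
\[
d_b:C_W\to C_{W+b},\qquad d_by=\sum_{a\in W}[\omega_{ab}t_{ab},y].
\]
The component of $[\tau,[\tau,y]]=0$ in $C_{W+b+c}$ gives $d_bd_c=-d_cd_b$.

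\begin{lemma}\label{lem:retraction}
For $*\in W$ and $b\notin W$ there are linear maps $\rho_b:C_{W+b}\to C_W$ such that
\[
\rho_bd_b=\mathrm{id},\qquad \rho_bd_c=-d_c\rho_b\quad\text{for $c\notin W+b$}.
\]
\end{lemma}

\begin{proof}
Letting the point $b$ collide with $*$ gives an algebra map
\[
\kappa:A(V)\to\K[\omega]/(\omega^2)\otimes A(V-b).
\]
It sends $\omega_{*b}$ to $\omega$, sends $\omega_{ba}$ to $\omega_{*a}$ for $a\neq*$, and fixes the generators not involving $b$. We extend $\kappa$ by the identity on $I$.

By \eqref{equ:normalform}, its target is spanned by terms $\omega^\epsilon\,\mu\,v\,u$. Here $\epsilon\in\{0,1\}$ and $\mu\in A(V-b)$, the factor $v$ is a nonempty word in the letters $x_a$, and $u\in U(V-*)$ is homogeneous for the support. Call such a term \emph{special} if
\begin{itemize}
\item $\epsilon=1$,
\item $v=x_bv'$ for a nonempty word $v'$ without the letter $x_b$, and
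\item $b$ is not in the support of $u$.
\end{itemize}
The special terms and the other terms span complementary subspaces. Put $\xi=\omega x_b$, an element of degree one. For $y\in C_{W+b}$, the special part of $\kappa(y)$ equals $\xi y'$ for a unique $y'\in C_W$. We define $\rho_b(y)=y'$.

To prove the first identity, let $y\in C_W$. The part of $\kappa(d_by)$ which contains $\omega$ is $[\xi,y]=\xi y\pm y\xi$. The letter $x_b$ commutes with $U(W-*)$. So the words occurring in $y\xi$ are of the form $vx_b$, with $v$ nonempty and without the letter $x_b$. These terms are not special, and hence $\rho_bd_by=y$.

To prove the second identity, let $y\in C_{W+b}$ and $c\notin W+b$. Then $\kappa(d_cy)=[\zeta,\kappa(y)]$, where
\[
\zeta=\omega_{*c}(t_{*c}+t_{bc})+\sum_{a\in W-*}\omega_{ac}t_{ac}.
\]
By \eqref{equ:DK} we have $[\zeta,\xi]=0$. Moreover $t_{bc}$ commutes with $C_W$. Hence
\[
[\zeta,\xi\,\rho_by]=-\xi\,d_c\rho_by.
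\]

It remains to show that $[\zeta,-]$ sends each non-special term of $\kappa(y)$ to a sum of non-special terms. Let $\delta$ be the commutator with $t_{*c}+t_{bc}$, or with one of the $t_{ac}$ for $a\in W-*$. From \eqref{equ:DK} we read off the following:
\begin{itemize}
\item $\delta(x_b)=0$.
\item For $a'\in W-*$, the element $\delta(x_{a'})$ is zero or $\pm[x_{a'},x_c]$.
\item If $u$ has support $Z\subset W+b-*$, then $u$ commutes with $t_{*c}$. So $\delta(u)$ lies in $U(V-*)$, and it is zero or has support $Z+c$.
\end{itemize}
Thus $[\zeta,-]$ preserves $\epsilon$ and the number of letters $x_b$ in $v$. It does not change whether $v$ begins with $x_b$, whether $v$ contains a letter other than $x_b$, or whether $b$ lies in the support of $u$. These data determine whether a term is special.
\end{proof}

\subsection{The proof of Proposition \ref{prop:vanishing}}
The spaces $C_W$ and the maps $d_b$ form an anticommutative cube with directions $b\in V-*$. Let $d'=\sum_bd_b$ be the differential of its total complex. We claim that the cohomology of $d'$ is concentrated at the terminal vertex $W=V$.

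Choose a direction $b$. By Lemma \ref{lem:retraction} the maps $d_b$ are injective. So the total complex projects quasi-isomorphically onto the total complex of the cube of cokernels $C_{W+b}/d_bC_W$, which has one direction less. For $c\neq b$ the maps $d_c$ and $\rho_c$ anticommute with $d_b$. They therefore descend to the smaller cube, where they satisfy the same identities. The claim follows by induction on the number of directions.

A monomial in $A_i(V)\otimes I_j$ has at most $2(i+j)$ indices. If $2(i+j)<|V|$, its support is not all of $V$, and so $d'$ is exact at $A_i(V)\otimes I_j$. Finally, $d'$ preserves the number $j-|W|$, while $d_0$ raises it by one. The filtration by this number is finite on each $A_i(V)\otimes I_j$, and its associated graded differential is $d'$. Hence $[\tau,-]=d_0+d'$ is exact at $A_i(V)\otimes I_j$ as well.
\hfill\qed

\end{document}
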